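# Generators of $L^1(\mathbb R)$ by discrete translates: a proof without induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruna, Olevskii and Ulanovskii proved that the $\Lambda$-translates of some function span $L^1(\mathbb R)$ if and only if the exponentials with frequencies in $\Lambda$ are complete on every bounded interval. We give a short, self-contained proof in which one integral formula replaces the inductive construction of the generator. The same argument gives their second characterization, by uniqueness sets for generalized Bernstein classes, without the Beurling–Malliavin theorem.

## 1. Introduction

For $\Lambda\subset\mathbb R$, let $\mathcal E(\Lambda)$ be the linear span of the exponentials $e^{i\lambda\xi}$, $\lambda\in\Lambda$. The *spectral radius* $R(\Lambda)$ is the supremum of those $\rho$ for which $\mathcal E(\Lambda)$ is dense in $C[-\rho,\rho]$. Thus $R(\Lambda)=\infty$ means that $\mathcal E(\Lambda)$ is dense in $C[-\rho,\rho]$ for every $\rho$.

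A function $\varphi\in L^1(\mathbb R)$ is a *$\Lambda$-generator* if its translates $\varphi(x-\lambda)$, $\lambda\in\Lambda$, span a dense subspace of $L^1(\mathbb R)$. The main theorem of [BOU] is the following.

**Theorem 1** (Bruna–Olevskii–Ulanovskii). *A set $\Lambda\subset\mathbb R$ admits a generator if and only if $R(\Lambda)=\infty$.*

It is stated in [BOU] for discrete sets, but discreteness plays no role below. For discrete sets, the Beurling–Malliavin formula $R(\Lambda)=\pi D_{BM}(\Lambda)$ [BM] restates the condition in terms of a density. We do not use that formula.

The theorem has a companion. For a positive nondecreasing function $\sigma$ on $(0,\infty)$ tending to $\infty$, let $B_\sigma$ be the class of entire functions $F$ satisfying
$$|F(x+iy)|\le C_F\,e^{|y|\sigma(|y|)},$$
where the exponent is $0$ at $y=0$. We call $\Lambda$ a *uniqueness set* for $B_\sigma$ if no nonzero $F\in B_\sigma$ vanishes on $\Lambda$.

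**Theorem 2** ([BOU]). *A set $\Lambda$ admits a generator if and only if it is a uniqueness set for some $B_\sigma$. In that case the generator can be chosen in any prescribed class $B_\sigma$.*

### Previous proofs

The difficulty in Theorem 1 lies in producing the generator. Two approaches are known to me.

1. **Induction.** The first proof in [BOU, §2] builds $\hat\varphi$ in stages. At stage $n$ one extends a partial generator, divides the $n$-th target function by it, and approximates the quotient by some $P_n\in\mathcal E(\Lambda)$ in a Sobolev norm. Each extension must be small relative to all earlier polynomials. A telescoping estimate then shows that the approximations survive in the limit.

   The simplest version I know is that of Olevskii and Ulanovskii [OU, Lemmas 12.16–12.17]. I know it through its adaptation to the Hardy space by Dharra and Sivananthan [DS, §4], where $\hat\varphi$ is a sum of tent functions whose heights are chosen alternately with the $P_n$. The recent construction of $L^p$-generators in [LT, §3], which extends [L], uses the same kind of induction.

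2. **Uniqueness classes.** The second proof in [BOU, §3] goes through Theorem 2. It uses the Beurling–Malliavin theorem, estimates for entire functions with many zeros, Carleman's formula and Wiener's Tauberian theorem. Bruna [Br] gave a related characterization by quasianalytic classes.

### What is new

The contribution of this note is the proof. We approximate $f*\varphi$ rather than $f$. The polynomials needed for this do not depend on $\varphi$, so they can all be chosen first, independently of one another. Their errors have a common majorant $W$, and the generator is then given by
$$\hat\varphi(\xi)=\int_{|\xi|}^\infty \frac{e^{-r}}{W(r)}\,dr .$$

This removes the recursion, the partial generators, their convergence and the telescoping estimate. The proof of Theorem 1 also uses no duality, category argument, complex analysis or Tauberian theorem. From the inductive proof we keep two preliminaries, inequality (1) and approximation with one derivative. Both are proved below.

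The same function $W$ also gives Theorem 2, with one contour shift in place of the Beurling–Malliavin theorem and Carleman's formula.

Dominating countably many sequences by a single one is a classical device, familiar from du Bois-Reymond's lemma and Mackey's convergence condition in Fréchet spaces. The averaging in Step 1 is also standard.

## 2. Proof of Theorem 1

We write $\hat f(\xi)=\int f(x)e^{ix\xi}\,dx$. The linear combinations of $\Lambda$-translates of $\varphi$ are exactly the functions with Fourier transform $P\hat\varphi$, $P\in\mathcal E(\Lambda)$.

If $G$ is locally Lipschitz and $G,G'\in L^2$, then $G=\hat g$ for some $g\in L^1$, and
$$\|g\|_1\le \big\|\,|G|+|G'|\,\big\|_2. \tag{1}$$
Indeed, by Cauchy–Schwarz and Plancherel, the inverse transform $g$ of $G$ satisfies
$$\|g\|_1^2\le\pi\int(1+x^2)|g|^2=\tfrac12\int\big(|G|^2+|G'|^2\big).$$

### Sufficiency

Assume $R(\Lambda)=\infty$. For $r\ge0$ put
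$$N_r(u)=\max_{[-r,r]}\big(|u|+|u'|\big).$$

**Step 1. Every smooth $u$ can be approximated by $\mathcal E(\Lambda)$ in each $N_r$.**

For $0<\delta\le1$, let $A_\delta u(\xi)=\delta^{-1}\int_\xi^{\xi+\delta}u$. This operator multiplies each exponential by a constant, so it preserves $\mathcal E(\Lambda)$. Since $(A_\delta u)'(\xi)=(u(\xi+\delta)-u(\xi))/\delta$, we have
$$N_r(A_\delta P-u)\le N_r(A_\delta u-u)+\Big(1+\frac2\delta\Big)\max_{[-r-1,\,r+1]}|P-u| .$$
Choose $\delta$ to make the first term small, and then $P\in\mathcal E(\Lambda)$ to make the second small.

**Step 2. Definition of $\varphi$.**

Let $(f_n)_{n\ge1}$ be a sequence of Schwartz functions that is dense in $L^1$. By Step 1, choose $P_n\in\mathcal E(\Lambda)$ such that $Q_n=P_n-\hat f_n$ satisfies $N_n(Q_n)\le 1/n$. Put
$$W(r)=1+\sup_{n\ge1}\, n\,N_r(Q_n).$$
This is finite, because the terms with $n\ge r$ are at most $1$. It is nondecreasing, and
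$$|Q_n(\xi)|+|Q_n'(\xi)|\le \frac{W(|\xi|)}{n}\qquad(\xi\in\mathbb R,\ n\ge1). \tag{2}$$
Define
$$\Phi(\xi)=\int_{|\xi|}^\infty\frac{e^{-r}}{W(r)}\,dr .$$
This function is positive and Lipschitz. As $W$ is nondecreasing,
$$\Phi(\xi)+|\Phi'(\xi)|\le \frac{2e^{-|\xi|}}{W(|\xi|)}\qquad\text{a.e.} \tag{3}$$
By (1), $\Phi=\hat\varphi$ for some $\varphi\in L^1$.

**Step 3. $\varphi$ is a generator.**

Let $V$ be the closed span of the $\Lambda$-translates of $\varphi$, and let $p_n\in V$ have transform $P_n\Phi$. Then $p_n-f_n*\varphi$ has transform $Q_n\Phi$. Multiplying (2) by (3) gives
$$|Q_n\Phi|+|(Q_n\Phi)'|\le \frac2n\,e^{-|\xi|}\qquad\text{a.e.},$$
so by (1),
$$\|p_n-f_n*\varphi\|_1\le \frac2n .$$
Every $f\in L^1$ is the limit of a subsequence of $(f_n)$. Hence $f*\varphi\in V$ for all $f\in L^1$.

Now let $h\in L^1$ have $\hat h\in C_c^\infty$. Then $\hat h/\Phi$ is Lipschitz with compact support, so by (1) it equals $\hat f$ for some $f\in L^1$. Thus $h=f*\varphi\in V$. Such functions $h$ are dense in the Schwartz space, hence in $L^1$. Therefore $V=L^1$.

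### Necessity

This direction is essentially as in [BOU]. Let $\varphi$ be a $\Lambda$-generator. Since $\|\hat f\|_\infty\le\|f\|_1$, every function in $C_c^\infty$ is a uniform limit of functions $P\hat\varphi$ with $P\in\mathcal E(\Lambda)$. Hence $\hat\varphi$ has no zeros, and $\hat\varphi\,\mathcal E(\Lambda)$ is dense in every $C[-\rho,\rho]$. Division by $\hat\varphi$ is an isomorphism of $C[-\rho,\rho]$ onto itself, so $\mathcal E(\Lambda)$ is dense there too. ∎

## 3. Proof of Theorem 2

By Theorem 1, we may replace "$\Lambda$ admits a generator" by "$R(\Lambda)=\infty$".

**Uniqueness implies $R(\Lambda)=\infty$.** Let $\Lambda$ be a uniqueness set for $B_\sigma$, and let a complex measure $\mu$ on $[-\rho,\rho]$ annihilate $\mathcal E(\Lambda)$. The entire function $F(z)=\int e^{iz\xi}\,d\mu(\xi)$ vanishes on $\Lambda$. It satisfies $|F(x+iy)|\le\|\mu\|e^{\rho|y|}$, so it lies in $B_\sigma$. Hence $F=0$ and $\mu=0$. By the Hahn–Banach theorem, $\mathcal E(\Lambda)$ is dense in $C[-\rho,\rho]$.

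**$R(\Lambda)=\infty$ implies uniqueness.** Take $f_n,P_n,Q_n,W$ from Step 2. The numbers
$$y_k=k+\log W(k+4),\qquad k\ge1,$$
increase strictly to $\infty$. Let $\sigma$ be the piecewise linear function with $\sigma(0)=0$ and $\sigma(y_k)=k$.

Suppose that $F\in B_\sigma$ vanishes on $\Lambda$. Put
$$G(z)=F(z)\Big(\frac{\sin z}{z}\Big)^2,\qquad g(\xi)=\frac1{2\pi}\int G(x)e^{-ix\xi}\,dx .$$
We have $|G(x+iy)|\le Ce^{|y|(\sigma(|y|)+2)}/(1+x^2)$. So we may move the line of integration to $\operatorname{Im}z=-y_k\operatorname{sgn}\xi$. For $k+3\le|\xi|\le k+4$ this gives
$$|g(\xi)|\le Ce^{y_k(k+2-|\xi|)}\le Ce^{-y_k}\le \frac{Ce^{-k}}{W(|\xi|)} .$$
As $g$ is also bounded, $M=\int|g(\xi)|\,W(|\xi|)\,d\xi$ is finite.

In particular $g\in L^1$, and $G=\hat g$ on $\mathbb R$ by Fourier inversion. Since $G$ vanishes on $\Lambda$, we have $\int gP_n=0$. By Fubini's theorem and (2),
$$\Big|\int Gf_n\Big|=\Big|\int g\hat f_n\Big|=\Big|\int g\,Q_n\Big|\le \frac Mn .$$
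The function $G$ is bounded on $\mathbb R$, and every $f\in L^1$ is the limit of a subsequence of $(f_n)$. Hence $\int Gf=0$ for all $f\in L^1$. So $G=0$, and therefore $F=0$.

**A generator in a prescribed $B_\sigma$.** Given any $\sigma$ as in the introduction, the function
$$W_\sigma(r)=\sup_{y>0}e^{y(r-\sigma(y))}$$
is finite and nondecreasing. Steps 2 and 3 remain valid if $W$ is replaced by $\max(W,W_\sigma)$. After this replacement,
$$\Phi(\xi)\,e^{|y||\xi|}\le e^{-|\xi|}\,e^{|y|\sigma(|y|)}\qquad(\xi,y\in\mathbb R).$$
Hence the generator $\varphi(z)=\frac1{2\pi}\int\Phi(\xi)e^{-iz\xi}\,d\xi$ is entire and belongs to $B_\sigma$. ∎
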